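\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,width=150mm,top=30mm,bottom=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Diff}{\mathrm{Diff}^{\nu}_{\mathrm{Symp}}(\D,\R^2)}

\title{Universal dynamics in Celestial Mechanics through the Kepler map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
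Garrido and Mart\'in have recently shown that the renormalized Poincar\'e maps of restricted planar circular many-body problems are dense among the symplectic embeddings of the disk. Their argument builds homoclinic tangencies of high order to a degenerate periodic orbit at infinity and renormalizes the dynamics near them. We give a short proof, for the same models and in the same smooth and analytic topologies, which uses neither invariant manifolds nor tangencies. One revolution along a very elongated resonant ellipse converges, after rescaling, to a generalized standard map whose potential is a multiple of the Melnikov potential. The masses of the primaries allow us to prescribe this potential near a point as accurately as we wish.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Arnold \cite{Arn66} expected the stream lines of Beltrami fields to be as intricate as the orbits of Celestial Mechanics. Berger, Florio and Peralta-Salas \cite{BFP23} found Beltrami fields whose return maps approximate every conservative map of the disk, and they observed that nothing comparable was known in Celestial Mechanics. Garrido and Mart\'in \cite{GM26} then obtained a counterpart for a family of restricted many-body problems. The purpose of this article is to give a simpler, self-contained proof of their theorem.

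\subsection{Universal dynamics.}
We use the same notion of renormalization as \cite{GM26}. Let $\D\subset\R^2$ be the closed unit disk.

\begin{defn}
Let $\PP$ be a symplectic map of a surface. A map $F\colon\D\to\R^2$ is a \emph{symplectic primitive renormalization} of $\PP$ if
\[
\PP^k\circ\Phi=\Phi\circ F\quad\text{on }\D
\]
for some $k\ge1$ and some conformally symplectic embedding $\Phi$ of $\D\cup F(\D)$ in the surface, and the sets $\PP^j(\Phi(\D))$, $0\le j<k$, are pairwise disjoint.
\end{defn}

A map with a dense set of renormalizations is called \emph{universal}. The notion goes back to Bonatti and D\'iaz \cite{BD03} and Turaev \cite{Tur03}. For area preserving maps, the usual route to it passes through homoclinic tangencies of high order \cite{GST07,GT10}; see \cite{MT26} for recent developments. In Celestial Mechanics, quadratic tangencies to the parabolic infinity were studied in \cite{GK26,GMP24}. The result we are concerned with is the following.

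\begin{thm}[Garrido--Mart\'in]\label{thm:intro}
Let $\nu\in\{2,\dots,\infty,\omega\}$. Every symplectic $C^\nu$ embedding of $\D$ in $\R^2$ lies in the $C^\nu$ closure of the set of symplectic primitive renormalizations of Poincar\'e maps of the restricted planar circular $(N+2)$-body problems, $N\ge3$, whose primaries form a nearly regular $N$-gon of nearly equal masses around a heavy central body.
\end{thm}

The precise version, which also allows $\nu=1$, is Theorem~\ref{thm:main}. As in \cite{GM26}, the model depends on the map to be approximated and on the accuracy. We make no claim on the universality of a single model.

\subsection{Central configurations.}
We take from \cite{GM26} the family of models and the idea of steering the harmonics of the Melnikov potential with the masses of the ring. The limit equations for a ring around a dominant mass are classical \cite{Moe94}. The Fourier analysis of their dependence on the masses is carried out in \cite{GM26}, where a rank condition is verified for all harmonics below $N$ by means of trigonometric identities. We shorten this step in two ways. We use only rings invariant under $q\mapsto-q$, for which the central body stays at rest and nondegeneracy follows from a maximum principle. We also fix the harmonics before choosing $N$, which reduces the rank condition to the convergence of a Riemann sum.

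\subsection{Renormalization and the Kepler map.}
A comet on a nearly parabolic orbit receives an energy kick at each pericenter passage, and Kepler's third law then determines the phase of the next passage. This description is the \emph{Kepler map} of Petrosky \cite{Pet86} and of Chirikov and Vecheslavov \cite{CV89}. Its local approximation by the standard map, at energies of order $\varepsilon^{2/5}$ for a mass ratio $\varepsilon$, is well known in the physics literature \cite{She11}. Its analogue for hyperbolic saddles is the separatrix map \cite{PT07}.

Our main observation is that this approximation already provides the renormalization needed for Theorem~\ref{thm:intro}. We prove it on complex domains, and no rate of convergence is required. It replaces the invariant manifolds of infinity, the estimates of their splitting, the construction of tangencies, and the normal form and Shilnikov maps of \cite{GMP24}, all of which enter the proof in \cite{GM26}. In exchange, we do not recover the tangencies found there, which have their own interest.

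\subsection{Organization of the article.}
Section~\ref{sec:main} introduces the model, states four intermediate theorems and deduces the main result. Sections~\ref{sec:ring}, \ref{sec:melnikov} and~\ref{sec:kepler} deal with the ring, the Melnikov potential and the Kepler map, respectively. Like \cite{GM26}, we rely on Turaev's polynomial approximation theorem, and Appendix~\ref{app} contains a proof of the form we need. No result of \cite{GM26} or \cite{GMP24} is used in the proofs.

\section{Main results}\label{sec:main}

We use the maximum norm on $\C^2$, and $B_\delta$ is the open bidisk of radius $\delta$ centered at the origin. For $\nu\in\{1,2,\dots,\infty,\omega\}$, let $\Diff$ be the space of symplectic $C^\nu$ embeddings of $\D$ in $\R^2$. For $\nu=\omega$ it carries the usual inductive limit topology. Thus, for every $\nu$, uniform convergence of holomorphic extensions on a complex neighborhood of $\D$ implies convergence in $C^\nu$.

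\subsection{A family of symmetric rings}

Let $N\ge4$ be even and let $\vartheta_j=2\pi j/N$. Among the real sequences indexed by $j\in\Z/N\Z$ that have period $N/2$, let $\mathsf E$ be the space of even ones and $\mathsf O$ the space of odd ones. Let $\mathsf E_0\subset\mathsf E$ consist of the sequences with zero sum. We write
\[
m_j=1+\mu_j,\qquad q_j=\rho_je^{i\theta_j},\qquad \theta_j=\vartheta_j+\xi_j,\qquad\text{with }\mu\in\mathsf E_0,\ \rho\in\mathsf E,\ \xi\in\mathsf O .
\]
Such a ring is invariant under $q\mapsto\bar q$ and $q\mapsto-q$.

\begin{thm}\label{thm:ring}
There are analytic functions $\rho(\mu,\varepsilon)$ and $\xi(\mu,\varepsilon)$, defined near $(0,0)\in\mathsf E_0\times\R$, with $\rho_j(\mu,0)=1$ and $\xi(0,0)=0$, such that the following holds.
\begin{enumerate}
\item For $\varepsilon>0$, the masses $\varepsilon m_j$ at the points $e^{it}q_j$, together with a mass $1-N\varepsilon$ at the origin, form a solution of the $(N+1)$-body problem.
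\item Let $M_k(\mu)=\sum_jm_j\cos k\theta_j(\mu,0)$, and let $d\ge2$ be even. If $N$ is large enough in terms of $d$, then the map $\mu\mapsto(M_2,M_4,\dots,M_d)$ vanishes at $\mu=0$ and is a submersion there.
\end{enumerate}
\end{thm}

\subsection{The restricted problem and its Poincar\'e map}

Consider a massless body attracted by these primaries. Let $(r,\alpha)$ be its polar coordinates, $(y,G)$ the conjugate momenta, and $\phi=\alpha-t$. In the rotating frame its Hamiltonian is
\[
H=\frac{y^2}2+\frac{G^2}{2r^2}-\frac1r-G-\varepsilon V(r,\phi;\mu,\varepsilon),
\]
where
\begin{equation}\label{eq:V}
V=\frac1r\sum_jm_j\left[\Bigl(1-\frac{q_je^{-i\phi}}r\Bigr)^{-1/2}\Bigl(1-\frac{\bar q_je^{i\phi}}r\Bigr)^{-1/2}-1\right].
\end{equation}
We may assume $|q_j|\le2$. Then $V$ is holomorphic for $|r|>8$, $|\operatorname{Im}\phi|<1$, and it is $O(|r|^{-3})$ there because $\sum m_jq_j=0$.

Let $G_0\ge16$. On the level $H=-G_0$ we write $G=G_0+K$, so that
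\begin{equation}\label{eq:K}
K=\frac{y^2}2+\frac{(G_0+K)^2}{2r^2}-\frac1r-\varepsilon V .
\end{equation}
Suppose that $\varepsilon$ is small, $\phi$ is real, and $z=(r,y)$ belongs to
\[
\Omega=\{(r,y)\in\C^2:\ |r|>G_0^2/4,\ |y|<1\}.
\]
Then the right-hand side of \eqref{eq:K} maps the disk $|K|\le1$ into itself, with derivative $G/r^2$ of modulus less than $1/2$. Hence \eqref{eq:K} defines $K$ as a holomorphic function of $z\in\Omega$. Since $\dot\phi=-1+G/r^2<0$ along real orbits, we can take $s=\pi/4-\phi$ as the new time. Implicit differentiation of \eqref{eq:K} shows that the equations of motion become
\begin{equation}\label{eq:reduced}
\frac{dr}{ds}=\partial_yK,\qquad\frac{dy}{ds}=-\partial_rK .
\end{equation}
The \emph{Poincar\'e map} $\PP=\PP_{N,\mu,\varepsilon,G_0}$ is the flow of \eqref{eq:reduced} from $s=0$ to $s=2\pi$, that is, the first return map to the section $\{\phi=\pi/4\}$. We consider it at the real points whose orbit stays in $\Omega$ during that time. It is injective and preserves $dr\wedge dy$.

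\subsection{The Melnikov potential}

Let $(r_0(t),\alpha_0(t))$ be the Kepler parabola with angular momentum $G_0$ whose pericenter is reached at $t=0$, with $\alpha_0(0)=0$. The \emph{Melnikov potential}
\begin{equation}\label{eq:L}
L(\beta)=\int_{-\infty}^\infty V\bigl(r_0(t),\beta+\alpha_0(t)-t;\mu,0\bigr)\,dt
\end{equation}
depends on $N$, $\mu$ and $G_0$, and is holomorphic for $|\operatorname{Im}\beta|<1$. Up to a factor, its derivative can be made to look like any polynomial near $\pi/4$.

\begin{thm}\label{thm:melnikov}
Let $g$ be a real polynomial and let $\eta>0$. For every large even $N$ and every $G_0$ large enough in terms of $N$, there are $\mu\in\mathsf E_0$ and $\kappa>0$ such that
\[
|\kappa L'(\pi/4+X)-g(X)|<\eta\qquad\text{for }X\in\C,\ |X|\le1/4 .
\]
For fixed $N$, one has $\mu\to0$ as $G_0\to\infty$.
\end{thm}

\subsection{Renormalization near a resonant ellipse}

To a function $g$ we associate the generalized standard map
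\[
S_g(X,Y)=\bigl(X-Y-g(X),\ Y+g(X)\bigr).
\]
For polynomial $g$, this is a H\'enon-like map up to a linear change of coordinates.

\begin{thm}\label{thm:kepler}
There is an absolute constant $\delta\in(0,1/10]$ with the following property. Fix $N$, a small $\mu\in\mathsf E_0$, $G_0\ge16$ and $\kappa>0$, and put
\[
f(X)=\kappa L'(\pi/4+X),\qquad\varepsilon_n=\frac{\kappa}{6\pi(2n+1)^{5/3}},\qquad\PP_n=\PP_{N,\mu,\varepsilon_n,G_0}.
\]
Let $\UU\subset\C^2$ be open, with $\overline\UU\subset B_\delta$ and $S_f(\overline\UU)\subset B_\delta$. Then, for all large $n$, there are a conformally symplectic analytic embedding $\Phi_n\colon B_\delta\cap\R^2\to\Omega\cap\R^2$ and a holomorphic map $R_n\colon\UU\to B_\delta$, real at real points, such that:
\begin{enumerate}
\item $R_n\to S_f$ uniformly on $\UU$ as $n\to\infty$;
\item $\PP_n^{2n}\circ\Phi_n=\Phi_n\circ R_n$ on $\UU\cap\R^2$;
\item for $0<j<2n$, the set $\PP_n^j(\Phi_n(\UU\cap\R^2))$ does not meet the image of $\Phi_n$.
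\end{enumerate}
\end{thm}

The last ingredient is a form of Turaev's theorem \cite{Tur03}, proved in Appendix~\ref{app}.

\begin{thm}\label{thm:turaev}
Let $\OO\subset\Diff$ be open and nonempty, and let $\delta>0$. There are a real polynomial $g$, an integer $m\ge1$ and a map $A(z)=\lambda z+b$, with $\lambda>0$ and $b\in\R^2$, such that $A^{-1}\circ S_g^m\circ A|_\D\in\OO$. Moreover, the sets $Q_i=S_g^i(A(\overline{B_2}))$ lie in $B_\delta$ for $0\le i\le m$ and are pairwise disjoint for $0\le i<m$.
\end{thm}

We can now prove the main result.

\begin{thm}[Main result]\label{thm:main}
Let $\nu\in\{1,2,\dots,\infty,\omega\}$, and let $\OO\subset\Diff$ be open and nonempty. For every large even $N$ and every $G_0$ large enough in terms of $N$, there are $\mu\in\mathsf E_0$ and arbitrarily small $\varepsilon>0$ such that $\PP_{N,\mu,\varepsilon,G_0}$ has a symplectic primitive renormalization in $\OO$. For fixed $N$, one has $\mu\to0$ as $G_0\to\infty$.
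\end{thm}

\begin{proof}
Take $\delta$ from Theorem~\ref{thm:kepler}, and then $g$, $m$, $A$ from Theorem~\ref{thm:turaev}. Choose an open set $\UU\supset Q_0\cup\dots\cup Q_{m-1}$ such that $\overline\UU$ and $S_g(\overline\UU)$ lie in $B_\delta$. If holomorphic maps $R$ tend to $S_g$ uniformly on $\UU$, then $R^i\to S_g^i$ uniformly on $Q_0$ for $0\le i\le m$. Hence there is $\eta>0$ such that, whenever $R$ is holomorphic on $\UU$, real and symplectic at real points, and satisfies $|R-S_g|<2\eta$, we have
\begin{equation}\label{eq:stable}
A^{-1}\circ R^m\circ A|_\D\in\OO,\qquad R^i(Q_0)\subset\UU\setminus Q_0\quad\text{for }0<i<m .
\end{equation}
We also take $\eta$ smaller than the distance from $S_g(\overline\UU)$ to the boundary of $B_\delta$.

Theorem~\ref{thm:melnikov} provides $N$, $G_0$, $\mu$, $\kappa$ with $|S_f-S_g|<\eta$ on $B_\delta$. Thus Theorem~\ref{thm:kepler} applies. The map $R_n$ is symplectic by (2), so by (1) it satisfies \eqref{eq:stable} for all large $n$. Put $\Phi=\Phi_n\circ A$ and $F=A^{-1}\circ R_n^m\circ A|_\D\in\OO$. Then $\Phi$ is a conformally symplectic embedding of $\D\cup F(\D)$, and
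\[
\PP_n^{2nm}\circ\Phi=\Phi\circ F\quad\text{on }\D .
\]
For $0<j<2nm$, the set $\PP_n^j(\Phi(\D))$ does not meet $\Phi(\D)$. This follows from \eqref{eq:stable} if $2n$ divides $j$, and from (3) otherwise. Since $\PP_n$ is injective, the sets $\PP_n^j(\Phi(\D))$, $0\le j<2nm$, are pairwise disjoint.
\end{proof}

\begin{rem}
Our maps belong to the family of \cite{GM26}. In the notation of that paper, the ring masses are $1+\mu_j$ and the central mass is $1/\varepsilon-N$, and for fixed $N$ both $\mu$ and $\varepsilon$ are as small as desired. The further scaling of $(r,y)$ made there is conformally symplectic. The orbits we use are nearly parabolic, since they have $K=O(n^{-2/3})$.

The section and the direction of time play no role. The flow of \eqref{eq:reduced} carries our charts to any section $\{\phi=\phi_0\}$. Moreover, $V$ is even in $\phi$, so $\iota(r,y)=(r,-y)$ conjugates the return map to $\{\phi=\phi_0\}$ with the inverse of the return map to $\{\phi=-\phi_0\}$. Replacing $(F,\Phi)$ by $(\iota F\iota,\iota\Phi\iota)$ gives the theorem for the inverse maps.
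\end{rem}

\section{Symmetric central configurations and their moments}\label{sec:ring}

In this section we prove Theorem~\ref{thm:ring}.

\subsection{Continuation of the regular polygon}

The force on the central body vanishes by the symmetry $q\mapsto-q$. The equations for the ring are
\[
q_j=(1-N\varepsilon)\frac{q_j}{|q_j|^3}+\varepsilon\sum_{l\ne j}m_l\frac{q_j-q_l}{|q_j-q_l|^3}.
\]
Multiply by $e^{-i\theta_j}$, separate the real and imaginary parts, and divide the latter by $\varepsilon$. This gives the analytic system
\begin{equation}\label{eq:cc}
\rho_j-\rho_j^{-2}+O(\varepsilon)=0,\qquad-\sum_{l\ne j}m_l\frac{\rho_l\sin(\theta_l-\theta_j)}{|q_j-q_l|^3}=0 .
\end{equation}
By symmetry, the left-hand sides belong to $\mathsf E$ and $\mathsf O$, respectively. At $\varepsilon=0$ the first equations do not involve $\xi$ and have the nondegenerate solution $\rho_j=1$. The second ones then read
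\begin{equation}\label{eq:angles}
\sum_{l\ne j}m_lW'(\theta_l-\theta_j)=0,\qquad W(\theta)=\frac1{2|\sin(\theta/2)|}.
\end{equation}
Their derivative with respect to $\xi$ at $\mu=\xi=0$ is
\[
(\mathcal L\xi)_j=\sum_{l=1}^{N-1}W''(\vartheta_l)(\xi_{j+l}-\xi_j).
\]
Suppose that $\mathcal L\xi=0$. Since $W''>0$, evaluation at an index where $\xi$ is maximal shows that $\xi$ is constant. Therefore $\mathcal L$ is invertible on $\mathsf O$, and the implicit function theorem applied to \eqref{eq:cc} proves~(1).

\subsection{The moments are independent}

Let $N>2d$, and let $k,k'\in\{2,4,\dots,d\}$. Clearly $M_k(0)=0$. We vary $\mu$ at $0$ in the direction $(\cos k\vartheta_j)_j\in\mathsf E_0$, and we denote the resulting derivatives by a dot. Put
\[
a_k=-\sum_{l=1}^{N-1}W'(\vartheta_l)\sin k\vartheta_l,\qquad b_k=\sum_{l=1}^{N-1}W''(\vartheta_l)(1-\cos k\vartheta_l)>0 .
\]
Since $W'$ is odd, differentiation of \eqref{eq:angles} gives $a_k\sin k\vartheta_j+(\mathcal L\dot\xi)_j=0$. Since $W''$ is even, $(\sin k\vartheta_j)_j\in\mathsf O$ is an eigenvector of $\mathcal L$ with eigenvalue $-b_k$. Hence $\dot\xi_j=(a_k/b_k)\sin k\vartheta_j$, and
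\[
\dot M_{k'}=\sum_j\Bigl(\cos k\vartheta_j\cos k'\vartheta_j-\frac{k'a_k}{b_k}\sin k\vartheta_j\sin k'\vartheta_j\Bigr)=
\begin{cases}\dfrac N2\,\dfrac{b_k-ka_k}{b_k},&k'=k,\\[2mm]0,&k'\ne k.\end{cases}
\]
It remains to see that $b_k\ne ka_k$. The function
\[
\psi(\theta)=W'(\theta)(1-\cos k\theta)=-\frac12\cos(\theta/2)\,\frac{\sin^2(k\theta/2)}{\sin^2(\theta/2)},\qquad0<\theta<2\pi,
\]
extends smoothly to $[0,2\pi]$, and $b_k-ka_k=\sum_{l=1}^{N-1}\psi'(\vartheta_l)$. Consequently
\[
\lim_{N\to\infty}\frac{2\pi}N(b_k-ka_k)=\psi(2\pi)-\psi(0)=k^2\ne0 .
\]
This proves (2).\qed

\section{Prescribing the Melnikov potential}\label{sec:melnikov}

\subsection{Size of the harmonics}

Write $(1-u)^{-1/2}=\sum_{j\ge0}c_ju^j$, where $0<c_j\le1$, and let $\Lambda_k(u)=\sum_{j\ge0}c_jc_{j+k}u^j$. At $\varepsilon=0$ and for $k\ge1$, the coefficient of $e^{ik\phi}$ in \eqref{eq:V} is $M_k(\mu)\,r^{-k-1}\Lambda_k(r^{-2})$. By symmetry, $M_k=0$ for odd $k$. Therefore
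\begin{equation}\label{eq:fourier}
L(\beta)=\text{const}+2\sum_{k=2,4,\dots}M_k(\mu)\,\ell_k\cos k\beta,\qquad
\ell_k=\int_{-\infty}^\infty\frac{\Lambda_k(r_0^{-2})}{r_0^{k+1}}\,e^{ik(\alpha_0-t)}\,dt .
\end{equation}
The numbers $\ell_k$ depend only on $k$ and $G_0$. They are real, because $r_0$ is even and $\alpha_0$ is odd. We estimate them by the customary shift of the path of integration; compare \cite{MP94,DKRS19}.

\begin{lem}\label{lem:harmonics}
Let $G_0\ge16$, $k\ge1$ and $\gamma=2G_0e^{-G_0^3/3}$. Then $\ell_k=G_0^{-1/2}\gamma^kJ_k$, where $|J_k|\le2\pi e^{k/2}$. For fixed $k$, the number $J_k$ has a nonzero limit as $G_0\to\infty$.
\end{lem}

\begin{proof}
In terms of $\sigma=\tan(\alpha_0/2)$, the parabola is given by $r_0=\frac12G_0^2(1+\sigma^2)$ and $t=\frac12G_0^3(\sigma+\sigma^3/3)$, so that $dt=G_0r_0\,d\sigma$. With $w=1-i\sigma$ we have $r_0=\frac12G_0^2w(2-w)$ and $r_0e^{-i\alpha_0}=\frac12G_0^2w^2$, and we obtain
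\[
\ell_k=G_0\int_{-\infty}^\infty\Lambda_k(r_0^{-2})\Bigl(\frac2{G_0^2w^2}\Bigr)^k\exp\Bigl[kG_0^3\Bigl(-\frac13+\frac{w^2}2-\frac{w^3}6\Bigr)\Bigr]\,d\sigma .
\]
For $w=u+iv$ in the strip $G_0^{-3/2}\le u\le1$ we have $|r_0|\ge\frac12G_0^{1/2}\ge2$, hence $|\Lambda_k(r_0^{-2})|\le2$. We also have
\[
\operatorname{Re}\Bigl(\frac{w^2}2-\frac{w^3}6\Bigr)=\frac{u^2}2-\frac{u^3}6-\frac{(1-u)v^2}2\le\frac{u^2}2 .
\]
The integrand is thus holomorphic and $O(|w|^{-2})$ in the strip, and we can move the path to $w=G_0^{-3/2}\zeta$, where $\zeta=1+ix$, $x\in\R$. This gives the formula for $\ell_k$ with
\[
J_k=\int_{-\infty}^\infty\Lambda_k(r_0^{-2})\,\zeta^{-2k}\exp\Bigl[k\Bigl(\frac{\zeta^2}2-\frac{\zeta^3}{6G_0^{3/2}}\Bigr)\Bigr]\,dx .
\]
The integrand is bounded by $2e^{k/2}/(1+x^2)$, which proves the bound on $J_k$. On the new path $|r_0|\to\infty$ as $G_0\to\infty$. By dominated convergence, $J_k\to c_kI_k$, where $I_j=\int_\R\zeta^{-2j}e^{k\zeta^2/2}dx$. Finally, $I_0=\sqrt{2\pi/k}$, and integration by parts gives $(2j-1)I_j=kI_{j-1}$. Hence $I_k\ne0$.
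\end{proof}

\subsection{Choice of the masses}

\begin{proof}[Proof of Theorem~\ref{thm:melnikov}]
Let $\Gamma$ be a real primitive of $g$. The Taylor series of $v\mapsto\Gamma(\frac12\arcsin v)$ converges for $|v|<1$, and $|\sin2X|\le\sinh(4/5)<1$ for $|X|\le2/5$. So $\Gamma$ is a uniform limit on this disk of real polynomials in $\sin2X=-\cos2(\pi/4+X)$. By the Cauchy estimates, there is a real trigonometric polynomial
\[
p(\beta)=\sum_{k=2,4,\dots,d}p_k\cos k\beta\qquad\text{with}\qquad|p'(\pi/4+X)-g(X)|<\eta/2\quad\text{for }|X|\le1/4 .
\]
Fix $N$ as in Theorem~\ref{thm:ring}(2), and put $\kappa=G_0^{1/2}\gamma^{-d-1}$, so that $\kappa\ell_k=\gamma^{k-d-1}J_k$. Let $G_0\to\infty$, so that $\gamma\to0$. For $k\le d$, Lemma~\ref{lem:harmonics} gives $|\kappa\ell_k|\to\infty$. Hence, by Theorem~\ref{thm:ring}(2), the equations
\[
M_k(\mu)=\frac{p_k}{2\kappa\ell_k},\qquad k=2,4,\dots,d,
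\]
have a solution $\mu$, which tends to $0$. With this choice, $\kappa L'-p'$ contains only harmonics $k\ge d+2$. Since $|M_k|\le N$, for $|\operatorname{Im}\beta|<1$ we get from \eqref{eq:fourier}
\[
|\kappa L'(\beta)-p'(\beta)|\le4\pi N\sum_{k\ge d+2}k\,e^{3k/2}\,\gamma^{k-d-1}=O(\gamma).
\]
This is less than $\eta/2$ when $G_0$ is large.
\end{proof}

\section{Renormalization by the Kepler map}\label{sec:kepler}

In this section we prove Theorem~\ref{thm:kepler}. The data $N$, $\mu$, $G_0$ and $\kappa$ are fixed, and the only limit taken is $n\to\infty$.

\subsection{Preliminaries}

Write $K=K_0(z)+\varepsilon K_1(z,s;\varepsilon)$. It follows from \eqref{eq:K} that, on $\Omega$, the Hamiltonian vector field of $K_0$ has norm at most $2$, and that
\begin{equation}\label{eq:K1}
|K_1|\le2|V|=O(|r|^{-3}),\qquad K_1(z,s;0)=-\frac{V(r,\pi/4-s;\mu,0)}{1-(G_0+K_0)/r^2}.
\end{equation}

For small $h\le0$, let $Z(\tau,h)$ be the solution of the system $K_0$ which has $K_0=h$ and passes through the pericenter at time $\tau=0$. It is the Kepler orbit with energy $h$ and angular momentum $G=G_0+h$, parametrized by $\tau=t-\alpha$, where $t$ and $\alpha$ are counted from the pericenter. Along it $r\ge G^2/2$ and $|y|\le1/G$, so its closed $\frac12$-neighborhood in $\C^2$ lies in $\Omega$. Time and energy are canonical coordinates, that is, $dr\wedge dy=d\tau\wedge dh$. For $h<0$ the orbit is an ellipse with semimajor axis $a=-1/(2h)$. By Kepler's third law, its least period in $\tau$ is $2\pi(a^{3/2}-1)$.

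Let $h_n$ be the energy for which $a^{3/2}=2n+1$, so that the period is $4\pi n$. We parametrize the nearby energies by
\begin{equation}\label{eq:h}
h=h_n+\frac{\varepsilon_n}\kappa\,Y=h_n\Bigl(1-\frac Y{3\pi(2n+1)}\Bigr),
\end{equation}
and we write $Z_n(\tau,Y)=Z(\tau,h)$. The choice of $\varepsilon_n$ makes the corresponding period equal to
\begin{equation}\label{eq:T}
T_n(Y)=4\pi n+Y+O(1/n),
\end{equation}
uniformly for bounded complex $Y$. We define
\[
\Phi_n(X,Y)=Z_n(-2\pi n+X,Y).
\]
This is a chart centered at the apocenter. It multiplies areas by $\varepsilon_n/\kappa$. It is injective on $B_1\cap\R^2$ for large $n$, because a point determines $Y$, and then determines $X$ modulo $T_n(Y)$.

\begin{lem}\label{lem:extension}
There is an absolute constant $\delta\in(0,1/10]$ such that, for $n$ large and all real $s$ with $|s|\le2\pi n$, the map $(X,Y)\mapsto Z_n(s+X,Y)$ extends holomorphically to $B_{2\delta}$ and stays within distance $1/2$ of $Z_n(s,0)$.
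\end{lem}

\begin{proof}
In terms of the eccentricity $e=(1+2hG^2)^{1/2}$ and the eccentric anomaly $u$, the ellipse is
\[
r=\frac{G^2}{1+e}+ae(1-\cos u),\qquad y=\frac{a^{1/2}e\sin u}r,\qquad\tau=a^{1/2}\int_0^u\Bigl(r-\frac Gr\Bigr)du .
\]
Fix the real $u\in[-\pi,\pi]$ for which $\tau=s$ when $Y=0$, and let $Y$ in \eqref{eq:h} be complex, with $|Y|\le1$. Once $n$ is large, the constants below are absolute.

The quantities $a$, $G$ and $e$ differ from their values at $Y=0$ by factors $1+O(|Y|/n)$. The same holds for $r$, since at $Y=0$ both of its summands are nonnegative, and therefore also for $y$ and $G/r$. At $Y=0$ we have $|y|\le1$ and $G/r\le r\le2a$, with $a^{3/2}=2n+1$. It follows that the point $(r,y)$ moves by $O(n^{-1/3})$, and that $|\tau-s|\le C|Y|$ with $C$ absolute.

We now let $(r,y)$ flow under $K_0$ for the complex time $s+X-\tau$. Take $\delta=1/(10+10C)$. For $(X,Y)\in B_{2\delta}$ this time has modulus less than $1/5$. Since the vector field is bounded by $2$ on $\Omega$, the flow is defined and moves the point by at most $2/5$. The result is holomorphic in $(X,Y)$, and it equals $Z_n(s+X,Y)$ for real $(X,Y)$.
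\end{proof}

We follow the perturbed motion for $-2\pi n\le s\le2\pi n$ by variation of constants, writing $z=Z_n(s+X,Y)$. By \eqref{eq:h}, the system \eqref{eq:reduced} with $\varepsilon=\varepsilon_n$ becomes
\begin{equation}\label{eq:XY}
\frac{dX}{ds}=\partial_Y\KK_n,\qquad\frac{dY}{ds}=-\partial_X\KK_n,\qquad\KK_n(X,Y,s)=\kappa K_1\bigl(Z_n(s+X,Y),s;\varepsilon_n\bigr).
\end{equation}
We study it for real $s$ and complex $(X,Y)$, and we split the time interval at $s=\pm s_0$, where $s_0$ is large and independent of $n$.

\subsection{Far from the primaries}

Let $r_n(s)$ be the first component of $Z_n(s,0)$. It is even, and increasing on $[0,2\pi n]$. By \eqref{eq:K1} and Lemma~\ref{lem:extension}, we have $|\KK_n|\le C_1r_n(s)^{-3}$ on $B_{2\delta}$, with $C_1$ independent of $n$ and $s$. Along the ellipse $ds\le dt=r^2d\alpha/G$, so $\int_{-2\pi n}^{2\pi n}r_n^{-2}\,ds\le2\pi/G\le1$. Therefore
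\begin{equation}\label{eq:far}
\int_{s_0\le|s|\le2\pi n}\ \sup_{B_{2\delta}}|\KK_n|\,ds\le\frac{C_1}{r_n(s_0)} .
\end{equation}
By the Cauchy estimates, the vector field of \eqref{eq:XY} satisfies the same bound on $B_\delta$, with $C_1/\delta$ in place of $C_1$. As $n\to\infty$, the radius $r_n(s_0)$ tends to that of the point $Z(s_0,0)$ of the parabola, which is large when $s_0$ is large. So these bounds are as small as we please if first $s_0$ and then $n$ are taken large.

\subsection{Near the primaries}

Fix $s_0$. As in the proof of Lemma~\ref{lem:extension}, the parabola $Z(s+X,0)$ extends holomorphically to $|X|\le2\delta$ with values in $\Omega$. For bounded $Y$, the energy \eqref{eq:h} tends to $0$. By analytic dependence on initial conditions, $\KK_n$ is therefore holomorphic in $(X,Y)$ for $|s|\le s_0$, $|X|<2\delta$ and $Y$ in any given disk, once $n$ is large. It converges there uniformly to
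\[
\KK_\infty(X,s)=\kappa K_1\bigl(Z(s+X,0),s;0\bigr),
\]
which does not depend on $Y$. Take the disk large enough to contain, in its interior, the $Y$-components of the solutions of the limit system that start in $\overline{B_\delta}$. By the Cauchy estimates and Gronwall's inequality, the flow of \eqref{eq:XY} from $-s_0$ to $s_0$ converges, uniformly on $B_\delta$, to
\begin{equation}\label{eq:kick}
(X,Y)\mapsto\bigl(X,Y+f_{s_0}(X)\bigr),\qquad f_{s_0}(X)=-\frac d{dX}\int_{-s_0}^{s_0}\KK_\infty(X,s)\,ds .
\end{equation}

Letting $n\to\infty$ in \eqref{eq:far} shows that $\int_\R\KK_\infty\,ds$ converges uniformly for $|X|<2\delta$. For real $X$ we substitute $s+X=t-\alpha_0(t)$, so that $ds=(1-G_0/r_0^2)\,dt$. Then \eqref{eq:K1} and \eqref{eq:L} give
\[
\int_{-\infty}^\infty\KK_\infty(X,s)\,ds=-\kappa L(\pi/4+X).
\]
Both sides are holomorphic, so the identity holds for $|X|<2\delta$. Hence $f_{s_0}\to f$ uniformly on $|X|\le\delta$ as $s_0\to\infty$.

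\subsection{The return map}

\begin{proof}[Proof of Theorem~\ref{thm:kepler}]
By hypothesis, the points $(X,Y)$ and $(X,Y+f(X))$ range over a compact subset of $B_\delta$ as $(X,Y)$ ranges over $\overline\UU$. Let $\eta>0$ be small. Choose $s_0$ such that $|f_{s_0}-f|<\eta$ on $|X|\le\delta$, and such that $C_1/(\delta\,r_n(s_0))<\eta$ for all large $n$.

Take $n$ large, and consider the solution of \eqref{eq:XY} that starts from $(X,Y)\in\UU$ at $s=-2\pi n$. Until $s=-s_0$ it moves by less than $\eta$, and in particular it cannot leave $B_\delta$. By \eqref{eq:kick}, at $s=s_0$ it is within $O(\eta)$ of $(X,Y+f(X))$, with a constant that depends only on $f$. So it is again well inside $B_\delta$, and until $s=2\pi n$ it moves by less than $\eta$. Its first component has modulus less than $2\delta$ throughout. Its final value $(X_*,Y_*)$ is holomorphic in $(X,Y)$ and real for real data. Since $\eta$ is arbitrary,
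\[
(X_*,Y_*)\to\bigl(X,Y+f(X)\bigr)\quad\text{uniformly on $\UU$ as }n\to\infty .
\]
Define
\[
R_n(X,Y)=\bigl(X_*+4\pi n-T_n(Y_*),\ Y_*\bigr).
\]
Then (1) follows from \eqref{eq:T}, and it implies $R_n(\UU)\subset B_\delta$ for large $n$. For real $(X,Y)\in\UU$, the periodicity of $Z_n$ gives
\[
\PP_n^{2n}(\Phi_n(X,Y))=Z_n(2\pi n+X_*,Y_*)=\Phi_n(R_n(X,Y)),
\]
which is (2).

Finally, for $0<j<2n$ we have $\PP_n^j(\Phi_n(X,Y))=Z_n(-2\pi n+2\pi j+X_j,Y_j)$, with $|X_j|<2\delta$. Suppose that this point equals $\Phi_n(X',Y')$ with $(X',Y')\in B_\delta\cap\R^2$. Then $Y_j=Y'$, and $2\pi j+X_j-X'$ is a multiple of $T_n(Y')$. But this number lies between $2\pi-1$ and $4\pi n-2\pi+1$, whereas $T_n(Y')>4\pi n-1$. This contradiction proves (3).
\end{proof}

\appendix

\section{Polynomial approximation}\label{app}

In this appendix we prove Theorem~\ref{thm:turaev}. The ideas are known. The density of compositions of H\'enon-like maps and their encoding in a single map are due to Turaev \cite{Tur03}; see also \cite{GST07}. The splitting of a polynomial Hamiltonian into shears appears in \cite{For96,FW98}, and smoothing by generating functions in \cite{Zeh77}.

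Let $\GG$ be the set of nonempty finite compositions of maps $S_g$, with $g$ a real polynomial.

\begin{lem}\label{lem:group}
The set $\GG$ is a group. It contains the real affine symplectic maps, and the flows of the Hamiltonians $p(aX+bY)$ for all real polynomials $p$ and all $a,b\in\R$.
\end{lem}

\begin{proof}
Let $E_g(X,Y)=(X,Y+g(X))$, so that $S_g=S_0E_g$. The linear map $J=S_{2X}$ has trace $0$ and determinant $1$, hence $J^4=\mathrm{Id}$. Therefore $E_g=J^3S_{g+2X}$ and $S_0^{-1}=E_{2X}J^3$ belong to $\GG$, and $\GG$ is a group. It contains the quarter turn $E_XS_0E_X$, hence the horizontal shears as well as the vertical ones. Those of degree at most one generate the affine symplectic group. The flows in the statement are linear symplectic conjugates of maps $E_g$.
\end{proof}

\begin{lem}\label{lem:dense}
The restrictions to $\D$ of the elements of $\GG$ are dense in $\Diff$, for every $\nu\in\{1,2,\dots,\infty,\omega\}$.
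\end{lem}

\begin{proof}
Let $F\in\Diff$. By Lemma~\ref{lem:group} we may assume $F(0)=0$ and $DF(0)=\mathrm{Id}$. Then $F_t(z)=F(tz)/t$ is a path of symplectic embeddings from $F_0=\mathrm{Id}$ to $F_1=F$.

\emph{First step. The analytic case.} The path is the flow of a Hamiltonian $\mathcal H(t,z)$, normalized by $\mathcal H(t,0)=0$, which is analytic near the compact set
\[
\Gamma=\{(t,F_t(z)):\ 0\le t\le1,\ z\in\D\}\subset\R^3 .
\]
A compact subset of $\R^3$ is polynomially convex in $\C^3$, so it has arbitrarily small compact polynomially convex neighborhoods. By the Oka--Weil theorem, a function holomorphic near such a set is a uniform limit of polynomials on it \cite[Section~2.7]{Hor90}. Hence there are polynomials $\mathcal H_j$ that converge to $\mathcal H$ uniformly on a complex neighborhood of $\Gamma$, and we may replace their coefficients by their real parts. By the Cauchy estimates and Gronwall's inequality, their time-one maps converge to $F$ uniformly on a fixed compact complex neighborhood $\widetilde\D$ of $\D$.

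The powers of real linear forms span the real polynomials in $z$. So each $\mathcal H_j$ is a finite sum of terms $c(t)(aX+bY)^k$. Divide $[0,1]$ into $n$ equal steps. On each step freeze $t$, and compose the flows of these terms for time $1/n$. By Lemma~\ref{lem:group} the result belongs to $\GG$. The error in one step is $O(n^{-2})$, uniformly on compact subsets of $\C^2$. As for Euler's method, these compositions therefore converge to the time-one map of $\mathcal H_j$, uniformly on $\widetilde\D$.

\emph{Second step. The smooth case.} It suffices to approximate $F$ in $C^\nu$, for finite $\nu$, by analytic symplectic maps. The path $F_t$ is continuous in $C^\nu$. Replacing $F$ by $F_t$ with $t<1$ close to $1$, we may assume that $F$ is an embedding of a larger closed disk $\D'$. Write $F_t=(X_t,Y_t)$. Embeddings of $\D'$ form a $C^1$-open set, so there is a partition of $[0,1]$ such that $(X_t,Y_{t'})$ is an embedding of $\D'$ for any two consecutive points $t<t'$.

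Use $(x,y)=(X_t,Y_{t'})$ as coordinates on the interior of $\D'$. The form $Y_t\,dx+X_{t'}\,dy$ is closed and of class $C^\nu$, so it equals $d\Sigma$ for some $\Sigma(x,y)$ of class $C^{\nu+1}$. The map $F_{t'}\circ F_t^{-1}$ is then given by
\[
(x,\partial_x\Sigma)\mapsto(\partial_y\Sigma,y).
\]
Replacing $\Sigma$ by polynomials that converge to it in $C^{\nu+1}$ on compact sets gives analytic symplectic maps that converge to $F_{t'}\circ F_t^{-1}$ in $C^\nu$ on compact sets. Their compositions along the partition converge to $F$ in $C^\nu(\D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:turaev}]
By Lemma~\ref{lem:dense} there is $P=S_{g_{m-1}}\circ\dots\circ S_{g_0}$ with $P|_\D\in\OO$. Choose $\varrho>2$ such that all the partial compositions $S_{g_i}\circ\dots\circ S_{g_0}$ map $\overline{B_2}$ into $B_\varrho$. Put $x_i=3\varrho i$ for $0\le i<m$, extend this sequence $m$-periodically, and consider the translations
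\[
A_i(X,Y)=(X+x_i,\ Y+x_{i-1}-x_i).
\]
Define a holomorphic function $\hat g$ near the disjoint closed disks of radius $\varrho$ centered at $x_0,\dots,x_{m-1}$ by
\[
\hat g(x_i+X)=g_i(X)-x_{i+1}+2x_i-x_{i-1}.
\]
Direct substitution gives $S_{\hat g}\circ A_i=A_{i+1}\circ S_{g_i}$ on $B_\varrho$. Since $A_m=A_0$, we get $A_0^{-1}\circ S_{\hat g}^m\circ A_0=P$ on $\overline{B_2}$. Moreover, the sets $S_{\hat g}^i(A_0(\overline{B_2}))\subset A_i(B_\varrho)$, $0\le i<m$, are pairwise disjoint.

By Runge's theorem, $\hat g$ is a uniform limit of polynomials on these disks, and by symmetry they can be taken real. If $\tilde g$ is a close enough approximation, then $A_0^{-1}\circ S_{\tilde g}^m\circ A_0|_\D\in\OO$ and the disjointness persists. Finally, for $g(X)=\lambda\tilde g(X/\lambda)$ we have $S_g(\lambda z)=\lambda S_{\tilde g}(z)$. So $g$ and $A=\lambda A_0$ have all the required properties when $\lambda>0$ is small.
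\end{proof}

\end{document}
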